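\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dfor}{\delta_{\mathrm{for}}}
\newcommand{\dbac}{\delta_{\mathrm{bac}}}
\newcommand{\kfor}{k_{\mathrm{for}}}
\newcommand{\kbac}{k_{\mathrm{bac}}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

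\begin{document}
\title[A Short Proof of the Global Sublevel Set Estimates]
{A Short Proof of the Sublevel Set Estimates over Global Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Kim extended the theorems of Varchenko and Vassiliev from small neighborhoods of the origin to domains defined by monomial inequalities, $\R^d$ among them. We reprove his sublevel-set theorem and his oscillatory-integral theorem without decomposing the dual cone of the Newton polyhedron. In logarithmic coordinates, the size of a sublevel set is governed by one dilated polytope. A single inequality from linear programming then gives the powers of $\lambda$ and of $\log\lambda$, for large and small $\lambda$ alike. In the unbalanced case, the oscillatory integral we construct diverges for every $\lambda$, and not only for almost every $\lambda$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
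\tableofcontents

\section{Introduction}
We study the sublevel sets of a nonzero real polynomial
\[
P(x)=\sum_{\m\in\Lambda}c_{\m}x^{\m}\qquad(\Lambda\subset\mathbb{Z}_+^d,\ c_\m\ne0),
\]
and the oscillatory integrals with phase $P$, on a region
\[
D_B=\{x\in\R^d:|x^{\bb}|\le1\ \text{for all }\bb\in B\}
\]
given by a finite set $B\subset\mathbb{Q}^d$. The choice $B=\{\zero\}$ gives the whole space, and the standard basis gives the cube $[-1,1]^d$.

\subsection{Main Questions}
Since $D_B$ may be unbounded, convergence is at issue, and small values of the parameter matter as much as large ones.
\begin{question}
When is $V(\lambda):=|\{x\in D_B:|\lambda P(x)|\le1\}|$ finite, and what is its size as $\lambda\to\infty$ and as $\lambda\to0$?
\end{question}
\begin{question}
When does $\int e^{i\lambda P}\Psi\,dx$ converge for all amplitudes $\Psi$ of symbol type on $D_B$, and how large can it be?
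\end{question}
Under a non-degeneracy condition, Kim \cite[Main Theorems 1 and 2]{K} answered both questions in terms of a Newton polyhedron attached to $(P,D_B)$. Our purpose is to give a short proof of these two theorems.

\subsection{Local Estimates}
Near the origin, the answers go back to Varchenko \cite{V} for oscillatory integrals and to Vassiliev \cite{Va} for sublevel sets. Greenblatt \cite{Gr} allowed the face polynomials to have zeros of order below the Newton distance. Gilula \cite{Gi} recovered Varchenko's upper bound by estimating dyadic boxes and summing over them. Xu \cite{X} recently derived it by combining a toric resolution with van der Corput's lemma.

\subsection{Global Estimates}
Dinh Dung \cite{D} expressed the volume growth of sets defined by monomial inequalities through the value of a linear program and the dimension of its solution set. Ha and Tran \cite{HT} translated his result into Newton polyhedra by duality. They obtained the size of $V(\lambda)$ as $\lambda\to0$ for $D_B=\R^d$, when no face polynomial vanishes off the coordinate hyperplanes. Dual faces play a similar role in Maucourant's work \cite{M} on norm balls in Lie groups.

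The proof in \cite{K} covers general $D_B$, both ranges of $\lambda$, and phases with zeros. It cuts the dual cone of the Newton polyhedron into a forward and a backward part and triangulates each. It then sorts the generators of every simplicial cone into three classes and evaluates the resulting multiple sums, separately for each orientation and each range of $\lambda$.

\subsection{Model Result}
Take $P=x_1x_2$ on $[-1,1]^2$ and write $|x_\nu|=e^{-q_\nu}$, $\lambda=e^t\ge1$. In each quadrant, the sublevel set becomes $\{q\in\R_+^2:q_1+q_2\ge t\}$ with the weight $e^{-q_1-q_2}$. The weight equals $\lambda^{-1}$ on the segment $q_1+q_2=t$ and decays exponentially with the distance from it. The segment has length comparable to $t$, so $V(\lambda)\approx\lambda^{-1}(1+t)$.

We show that this is the general picture. The segment is replaced by a dilate $G_t$ of a fixed polytope, the solution set of a linear program as in \cite{D,HT}. The lower bound comes from a translate of the unit neighborhood of $G_t$. For the upper bound, we treat the gain from van der Corput's lemma as a penalty term in that program. Hoffman's error bound \cite{H} then gives exponential decay away from $G_t$; see \eqref{key}. This inequality replaces the decompositions and summations of \cite[\S\S4--6, 8, 11]{K}.

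We keep three ideas from \cite{K}: van der Corput's lemma is applied to one rescaled piece at a time, the oscillatory lower bound is deduced by Fourier inversion, and divergence is detected along a ray. No result of \cite{K} is used. Its later results, on partitions of the domain and on face-nondegeneracy, are not discussed here.

\medskip
\noindent{\bf Notation}.
Put $\one=(1,\dots,1)$ and $s_+=\max\{s,0\}$. The dual of a cone $C$ is $C^\vee=\{q:\langle y,q\rangle\ge0\text{ for all }y\in C\}$. Constants in $\lesssim$ and $\approx$ may depend on $P$, $B$, the amplitude and the exponent $\theta$ introduced below. They never depend on $\lambda$, on the truncation parameter $R$, or on the point considered. The coordinate hyperplanes have measure zero and are ignored in integrals.

\medskip
\noindent{\bf Organization}.
Sections \ref{S2} and \ref{S3} contain the definitions and the statements. Section \ref{S4} collects the convex geometry. In Section \ref{S5} we bound both quantities by one positive integral, which is estimated in Section \ref{S6}. Section \ref{S7} completes the proofs.

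\section{Global Integrals and Newton Polyhedra}\label{S2}

\subsection{Logarithmic Coordinates}
On each open orthant write $x=x(q)=(\pm e^{-q_1},\dots,\pm e^{-q_d})$, and put
\[
K=\cone(B)^\vee,\qquad \ell(q)=\langle\one,q\rangle,\qquad h(q)=\min_{\m\in\Lambda}\langle\m,q\rangle .
\]
Then $x\in D_B$ if and only if $q\in K$. With $C_0=\sum|c_\m|$, we have
\begin{equation}\label{log}
dx=e^{-\ell(q)}dq,\qquad \max_{\m\in\Lambda}|x^\m|=e^{-h(q)},\qquad |P(x)|\le C_0e^{-h(q)}.
\end{equation}
The function $h$ is positively homogeneous, and $h(q+q')\ge h(q)+h(q')$. As in \cite{K}, we assume throughout that $\cone(B)$ is strongly convex, that is, it contains no line. Equivalently, $K$ has nonempty interior.

Since $x^\alpha\partial_x^\alpha=\prod_\nu\prod_{0\le j<\alpha_\nu}(-\partial_{q_\nu}-j)$, for $\sigma\in\{0,1\}$ we have
\begin{equation}\label{span}
\operatorname{span}\{x^\alpha\partial_x^\alpha:\sigma\le|\alpha|\le\tau\}
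=\operatorname{span}\{\partial_q^\alpha:\sigma\le|\alpha|\le\tau\}.
\end{equation}

\subsection{Cutoff Functions on $D_B$}
Fix a smooth $\psi\ge0$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$.
\begin{definition}[Amplitudes]
The class $\mathcal A(D_B)$ consists of the functions $\Psi$ that are smooth on $(\R\setminus\{0\})^d$, vanish off $D_B$, and have $x^\alpha\partial_x^\alpha\Psi$ bounded for every $\alpha$. It contains
\[
\psi_{D_B}(x)=\prod_{\bb\in B\setminus\{\zero\}}\psi(x^\bb),
\]
where a fractional power $x^\bb$ is given any fixed sign on each orthant. For $\Psi\in\mathcal A(D_B)$, put $\Psi_R(x)=\Psi(x)\prod_\nu\psi(x_\nu/R)$ and
\[
I_R(\lambda,\Psi)=\int e^{i\lambda P(x)}\Psi_R(x)\,dx,\qquad I(\lambda,\Psi)=\lim_{R\to\infty}I_R(\lambda,\Psi).
\]
\end{definition}
By \eqref{span}, the symbol condition says that every $q$-derivative of $\Psi(x(q))$ is bounded. Such bounds hold for $\Psi_R$ uniformly in $R$.

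\subsection{Newton Polyhedra}
\begin{definition}[Balancing Condition]
The Newton polyhedron of $(P,D_B)$ is $\PP=\mathbf N(P,D_B)=\conv(\Lambda)+\cone(B)$. It is {\bf balanced} if $\cone(B\cup\Lambda\cup\{-\one\})=\R^d$, and {\bf unbalanced} otherwise.
\end{definition}
Passing to the dual cone, we see that $\PP$ is balanced if and only if
\begin{equation}\label{bal}
\{q\in K:h(q)\ge0,\ \ell(q)\le0\}=\{\zero\}.
\end{equation}
A balanced $\PP$ contains a positive multiple of $\one$. Indeed, fix $\m_0\in\Lambda$ and expand $\one-\m_0$ in the generators above. This gives $(1+\gamma)\one=\m_0+\sum\alpha_\m\m+\sum\beta_\bb\bb$ with nonnegative coefficients, and we divide by $1+\sum\alpha_\m$.

\begin{definition}[Distances and Main Faces]\label{dist}
For balanced $\PP$, let $\dfor\in[0,\infty)$ and $\dbac\in(0,\infty]$ be the endpoints of the interval $\{\delta\ge0:\delta\one\in\PP\}$. Let $\kfor$ and $\kbac$ be the dimensions of the smallest faces of $\PP$ containing $\dfor\one$ and $\dbac\one$. If $\dbac=\infty$, then $\one\in\cone(B)$, and $\kbac+1$ denotes the dimension of the smallest face of $\cone(B)$ containing $\one$. We abbreviate
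\[
\rho_+=1/\dfor,\quad a_+=d-1-\kfor,\qquad \rho_-=1/\dbac,\quad a_-=d-1-\kbac .
\]
\end{definition}
The case $\dbac=\infty$ is not spelled out in \cite{K}. For the cube our convention gives $\kbac=d-1$, the value used in the examples of \cite[\S10.2]{K}.

\section{Statements of Main Theorems}\label{S3}

\subsection{Normal Crossing Condition}
\begin{definition}
Let $\sigma\in\{0,1\}$ and let $\tau\ge\sigma$ be an integer. The pair $(P,D_B)$ is {\bf normal-crossing of type} $[\sigma,\tau]$ if
\begin{equation}\label{nc}
\sum_{\sigma\le|\alpha|\le\tau}|x^\alpha\partial_x^\alpha P(x)|\gtrsim\sum_{\m\in\Lambda}|x^\m|
\qquad\text{on }D_B\cap(\R\setminus\{0\})^d .
\end{equation}
\end{definition}
In \cite{K} the number $\tau$ is taken minimal, which we do not need.

\subsection{Main Results}
For balanced $\PP$, set
\[
w(\lambda)=\begin{cases}
\lambda^{-1/\dfor}(1+|\log\lambda|)^{d-1-\kfor}&\text{if }\lambda\ge1,\\
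\lambda^{-1/\dbac}(1+|\log\lambda|)^{d-1-\kbac}&\text{if }0<\lambda<1.
\end{cases}
\]

\begin{main}[Sublevel-Set]\label{T1}
Let $\cone(B)$ be strongly convex.
\begin{itemize}
\item[(A)] If $\PP$ is balanced and $(P,D_B)$ is normal-crossing of type $[0,\tau]$ with $\tau<\dfor$, then $V(\lambda)\approx w(\lambda)$ for all $\lambda>0$.
\item[(B)] If $\PP$ is unbalanced, then $V(\lambda)=\infty$ on some interval $0<\lambda<c$. One can take $c=\infty$ when $\zero\notin\PP$, in particular when $D_B$ contains a neighborhood of the origin and $P(\zero)=0$.
\end{itemize}
\end{main}

\begin{remark}
Both theorems in \cite{K} assume $0\in P(D_B)$, which turns out to be unnecessary. On the other hand, the last clause of (B) is printed there without the condition $P(\zero)=0$. The proof in \cite[\S9.2]{K} uses that condition, and the clause is false without it. For example, $P=x_1^2x_2^2+(x_2-1)^2$ on $\R^2$ vanishes at $(0,1)$ and is unbalanced, since $q=(-1,1)$ violates \eqref{bal}. Yet $\{|P|\le1/4\}\subset[-1,1]\times[1/2,3/2]$, so $V(4)<\infty$.
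\end{remark}

\begin{corollary}[Integrability]\label{C}
The set of $\rho>0$ with $\int_{D_B}|P|^{-\rho}dx<\infty$ is $(1/\dbac,1/\dfor)$ in case {\rm(A)} of Main Theorem \ref{T1}, and is empty in case {\rm(B)}.
\end{corollary}

\begin{main}[Oscillatory Integral]\label{T2}
Let $\cone(B)$ be strongly convex.
\begin{itemize}
\item[(A)] Let $\PP$ be balanced and let $(P,D_B)$ be normal-crossing of type $[1,\tau]$ with $\tau<\dfor$. For all $\Psi\in\mathcal A(D_B)$ and $\lambda>0$, the limit $I(\lambda,\Psi)$ exists and
\begin{equation}\label{up}
|I(\lambda,\Psi)|\lesssim w(\lambda).
\end{equation}
Moreover,
\begin{equation}\label{low}
\limsup_{\lambda\to\infty}\frac{|I(\lambda,\psi_{D_B})|}{w(\lambda)}>0
\quad\text{and}\quad
\limsup_{\lambda\to0+}\frac{|I(\lambda,\psi_{D_B})|}{w(\lambda)}>0 .
\end{equation}
\item[(B)] If $\PP$ is unbalanced, there is $\Psi\in\mathcal A(D_B)\cap C^\infty(\R^d)$ such that $|I_R(\lambda,\Psi)|\to\infty$ as $R\to\infty$, for every real $\lambda$.
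\end{itemize}
If $\tau=1$, then \eqref{up} holds without the assumption $\tau<\dfor$. When $\dfor=0$, its meaning for $\lambda\ge1$ is $I(\lambda,\Psi)=O(\lambda^{-N})$ for every $N$.
\end{main}

\begin{exam}
Let $P=x_1^4+x_2^4$ and $D_B=\{|x_1x_2|\le1\}$. Here $\tau=0$, $\dfor=2$, $\kfor=1$, $\dbac=\infty$ and $\kbac=0$. Thus $V(\lambda)\approx\lambda^{-1/2}$ for $\lambda\ge1$, and $V(\lambda)\approx1+|\log\lambda|$ for $\lambda<1$.
\end{exam}

\section{Polyhedral Lemmas}\label{S4}
We use three textbook facts about a finitely generated cone $C\subset\R^n$. First, $C^{\vee\vee}=C$ (Farkas' lemma). Second, if $F$ is the smallest face of $C$ containing $z$, then $\dim(C^\vee\cap z^\perp)=n-\dim F$. For both, see \cite[\S1.2]{F}. Third, every point of $C$ is a nonnegative combination of linearly independent generators (Carath\'eodory's theorem).

\subsection{The Optimal Polytope}
\begin{lemma}\label{poly}
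Let $\PP$ be balanced. Fix a sign $\pm$ for which $\rho=\rho_\pm$ is finite, and put
\[
G_t=\{q\in K:h(q)\ge t,\ \ell(q)\le\rho t\},\qquad G=G_{\pm1}.
\]
Then $\ell\ge\rho h$ on $K$, the set $G$ is a nonempty compact polytope of dimension $a_\pm$, and $G_t=|t|G$ whenever $\pm t\ge0$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset\R^{d+1}$ be the cone generated by the vectors $(\m,1)$, $\m\in\Lambda$, and $(\bb,0)$, $\bb\in B$. Its sections at heights $1$ and $0$ are $\PP$ and $\cone(B)$, and
\[
(q,-t)\in\Gamma^\vee\iff q\in K\ \text{and}\ h(q)\ge t .
\]
For $r>0$, the relation $(\one,r)\in\Gamma$ means $\one/r\in\PP$. So the closed interval $\{r:(\one,r)\in\Gamma\}$ has endpoints $\rho_-$ and $\rho_+$, and $z=(\one,\rho)\in\Gamma$. By Definition \ref{dist}, the smallest face of $\Gamma$ containing $z$ has dimension $k+1$, where $k=\kfor$ or $\kbac$ according to the sign. Pairing $z$ with $(q,-h(q))\in\Gamma^\vee$ gives $\ell\ge\rho h$ on $K$. Consequently
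\[
\Sigma:=\Gamma^\vee\cap z^\perp=\{(q,-t):q\in G_t\},\qquad \dim\Sigma=d-k .
\]

The cone $\Sigma$ is the dual of $\Gamma+\R z$. The latter does not contain $(\zero,\pm1)$, since otherwise $(\one,\rho\pm1/s)\in\Gamma$ for large $s$, beyond the endpoint $\rho_\pm$. By Farkas' lemma, $\Sigma$ contains a point $(q,-t)$ with $\pm t>0$. These points form a relatively open subset of $\Sigma$, namely the cone over $G\times\{\mp1\}$. Hence $G$ is nonempty and has dimension $d-k-1=a_\pm$.

By \eqref{bal}, $G_0=\{\zero\}$. This is the recession cone of the polyhedron $G$, so $G$ is compact. The last assertion now follows by homogeneity.
\end{proof}

\subsection{Distance to a Polytope}
The next lemma is due to Hoffman \cite{H}. We include the usual proof.
\begin{lemma}[Hoffman]\label{hoff}
Given $v_1,\dots,v_n\in\R^d$, there is $C$ with the following property. Whenever the set $Q=\{q:\langle v_i,q\rangle\le\beta_i\text{ for all }i\}$ is nonempty,
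\[
\dist(q,Q)\le C\max_i\big(\langle v_i,q\rangle-\beta_i\big)_+\qquad\text{for all }q\in\R^d .
\]
\end{lemma}
\begin{proof}
Let $p$ be the point of $Q$ nearest to $q$, and call $i$ active if $\langle v_i,p\rangle=\beta_i$. If $\langle v_i,u\rangle\le0$ for all active $i$, then $p+su\in Q$ for small $s>0$, so $\langle q-p,u\rangle\le0$. By Farkas and Carath\'eodory, $q-p=\sum y_iv_i$ with $y_i\ge0$, where the sum runs over a linearly independent family of active vectors. There are finitely many independent families, so $\sum y_i\le C|q-p|$ with $C$ depending only on $v_1,\dots,v_n$. Therefore
\[
|q-p|^2=\sum y_i\big(\langle v_i,q\rangle-\beta_i\big)\le C|q-p|\max_i\big(\langle v_i,q\rangle-\beta_i\big)_+.\qedhere
\]
\end{proof}

\begin{lemma}\label{vol}
Fix a compact polytope $G$ of dimension $a$, a ball $U$ and a number $c>0$. For all $T\ge0$,
\[
|TG+U|\gtrsim(1+T)^a\qquad\text{and}\qquad\int_{\R^d}e^{-c\dist(q,TG)}dq\lesssim(1+T)^a .
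\]
\end{lemma}
\begin{proof}
Both quantities increase with $G$ and are unchanged by rigid motions of $G$. As $G$ lies between two $a$-dimensional cubes, we may assume $G=[0,r]^a\times\{\zero\}$. Replace $U$ by a cube inside it, and the distance by the comparable $\ell^1$ distance. Each quantity then splits into $a$ factors of size $1+T$ and $d-a$ factors of size $1$.
\end{proof}

\section{Estimate of One Piece}\label{S5}
Let $\phi$ be smooth and real on $[s_0,s_1]$, with $|\phi^{(k)}|\ge1$ there. For $\mu>0$ we have the classical estimates (see \cite[\S\S1--2]{CCW} and \cite[Ch.~VIII, \S1]{S})
\begin{align}
|\{s\in[s_0,s_1]:|\mu\phi(s)|\le1\}|&\le C_k\mu^{-1/k}&&(k\ge1),\label{sub1}\\
\Big|\int_{s_0}^{s_1}e^{i\mu\phi}A\,ds\Big|&\le C_k\mu^{-1/k}\Big(|A(s_1)|+\int_{s_0}^{s_1}|A'|\,ds\Big)&&(k\ge2).\label{osc1}
\end{align}
They reduce both problems to the integral
\[
J_\theta(\lambda)=\int_Ke^{-\ell(q)}\min\big\{1,(\lambda e^{-h(q)})^{-\theta}\big\}\,dq .
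\]

\begin{proposition}\label{red}
Let $(P,D_B)$ be normal-crossing of type $[\sigma,\tau]$, and let $\theta>0$ satisfy $\theta\tau\le1$.
\begin{itemize}
\item[(1)] If $\sigma=0$, then $V(\lambda)\lesssim J_\theta(\lambda)$.
\item[(2)] If $\sigma=1$ and $\Psi\in\mathcal A(D_B)$, then $|I_R(\lambda,\Psi)|\lesssim J_\theta(\lambda)$, and $I(\lambda,\Psi)$ exists when $J_\theta(\lambda)<\infty$. For $\tau=1$ this holds with every $\theta>0$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to work in one orthant. For $p\in K$, consider the rescaled phase
\[
f_p(u)=e^{h(p)}P(x(p+u))=\sum_{\m\in\Lambda}\pm c_\m e^{h(p)-\langle\m,p\rangle}e^{-\langle\m,u\rangle}.
\]
Since $h(p)\le\langle\m,p\rangle$, every derivative of $f_p$ is bounded on $|u|\le1$, uniformly in $p$. By \eqref{nc} and \eqref{span}, $\sum_{\sigma\le|\alpha|\le\tau}|\partial^\alpha f_p(\zero)|\gtrsim1$. On homogeneous polynomials of a given degree, the coefficient norm is equivalent to the maximum over the unit sphere. So there are an integer $k\in[\sigma,\tau]$ and a unit vector $v$, depending on $p$, with $|\partial_v^kf_p(\zero)|\gtrsim1$. The bound on the derivatives of order $k+1$ gives $c_1,\epsilon\in(0,1)$, independent of $p$, such that
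\[
|\partial_v^kf_p(u)|\ge c_1\qquad\text{for }|u|\le\epsilon .
\]

\smallskip\noindent{\bf One ball}. We claim that, for $\mu>0$,
\begin{align}
|\{u:|u|\le\epsilon,\ |\mu f_p(u)|\le1\}|&\lesssim\min\{1,\mu^{-\theta}\}&&\text{if }\sigma=0,\label{subball}\\
\Big|\int e^{i\mu f_p(u)}A(u)\,du\Big|&\lesssim\min\{1,\mu^{-\theta}\}\,\|A\|_{C^N}&&\text{if }\sigma=1,\label{oscball}
\end{align}
where $A$ is smooth and supported in $|u|<\epsilon$, and $N=\lceil\theta\rceil$. Both bounds are trivial for $\mu\le1/c_1$, so let $\mu>1/c_1$. If $k=0$, the set in \eqref{subball} is empty. If $k=1$ in \eqref{oscball}, we integrate by parts $N$ times in the direction $v$ and get $O(\mu^{-N}\|A\|_{C^N})$; this step works for every $\theta$. In the remaining cases, we apply \eqref{sub1} or \eqref{osc1} on each chord of the ball parallel to $v$, integrate over the chords, and use $1/k\ge1/\tau\ge\theta$.

\smallskip\noindent{\bf Averaging}. Since $K$ is a cone with interior points, there is a smooth $\eta\ge0$ with integral $1$, supported in $(-K)\cap\{|u|<\epsilon\}$. If $F$ is nonnegative or integrable and vanishes off $K$, then
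\begin{equation}\label{avg}
\int F(q)\,dq=\int_K\int F(p+u)\eta(u)\,du\,dp .
\end{equation}
The outer integral can be restricted to $K$ because $p+u\in K$ and $u\in-K$ imply $p\in K$. Note that $\lambda P(x(p+u))=\mu f_p(u)$ with $\mu=\lambda e^{-h(p)}$.

For (1), let $F$ be $e^{-\ell}$ times the indicator of $\{q\in K:|\lambda P(x(q))|\le1\}$. For (2), let $F(q)=e^{i\lambda P(x(q))}\Psi_R(x(q))e^{-\ell(q)}$, and note that
\[
A(u)=\Psi_R(x(p+u))e^{-\ell(u)}\eta(u)
\]
is bounded in $C^N$ uniformly in $p$ and $R$. By \eqref{subball} or \eqref{oscball}, the inner integral in \eqref{avg} is $O(e^{-\ell(p)}\min\{1,\mu^{-\theta}\})$. Integrating in $p$ gives both bounds. For fixed $p$, the function $A$ does not depend on $R$ once $R$ is large. Hence $I(\lambda,\Psi)$ exists by dominated convergence when $J_\theta(\lambda)<\infty$.
\end{proof}

\section{Integration over the Dual Cone}\label{S6}
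In this section $t=\log\lambda$, the sign $\pm$ satisfies $\pm t\ge0$, and $\rho=\rho_\pm$, $a=a_\pm$. The sets $G_t=|t|G$ are those of Lemma \ref{poly}.

\subsection{Upper Bound}
\begin{proposition}\label{upper}
If $\PP$ is balanced and $\theta>\rho$, then $J_\theta(\lambda)\lesssim\lambda^{-\rho}(1+|t|)^a$.
\end{proposition}
\begin{proof}
For $q\in K$ put $s=(t-h(q))_+$, so that the integrand of $J_\theta$ is $e^{-\ell(q)-\theta s}$. Since $\ell\ge\rho h$ on $K$, we have $\ell(q)-\rho t\ge-\rho s$. Hence $\ell(q)-\rho t+\rho s\ge(\ell(q)-\rho t)_+$, and
\begin{equation}\label{key}
\ell(q)+\theta s-\rho t\ \ge\ (\ell(q)-\rho t)_++(\theta-\rho)s\ \ge\ c\,\dist(q,G_t).
\end{equation}
The last step is Lemma \ref{hoff}. Indeed, $G_t$ is the nonempty set defined by
\[
\langle\bb,q\rangle\ge0\ \ (\bb\in B),\qquad\langle\m,q\rangle\ge t\ \ (\m\in\Lambda),\qquad\ell(q)\le\rho t,
\]
and our point $q$ violates these three groups of inequalities by at most $0$, $s$ and $(\ell(q)-\rho t)_+$. Only the right-hand sides depend on $t$, so $c>0$ is independent of $t$. By \eqref{key} and Lemma \ref{vol},
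\[
J_\theta(\lambda)\le e^{-\rho t}\int_{\R^d}e^{-c\dist(q,|t|G)}dq\lesssim\lambda^{-\rho}(1+|t|)^a.\qedhere
\]
\end{proof}

\subsection{Lower Bound}
Whether or not $\PP$ is balanced, there is a closed unit ball $U\subset K$ with
\begin{equation}\label{U}
\langle\bb,u\rangle\ge\log2\qquad\text{for all }u\in U,\ \bb\in B\setminus\{\zero\}.
\end{equation}
It suffices to center $U$ at a large multiple of an interior point of $K$. Moreover,
\begin{equation}\label{U2}
\text{if $\zero\notin\PP$, then $U$ can be chosen with $\min_Uh$ as large as we please.}
\end{equation}
To see this, separate $\zero$ from $\PP$ by a vector $q_0$ with $\langle y,q_0\rangle\ge1$ for all $y\in\PP$. Then $q_0\in K$ and $h(q_0)\ge1$, and we translate $U$ by a large multiple of $q_0$.

\begin{proposition}\label{lower}
Let $\PP$ be balanced and $\dfor>0$. For every $\lambda>0$ there is a bounded set $E_\lambda\subset D_B$ with $|E_\lambda|\gtrsim w(\lambda)$, on which $|\lambda P|\le1$ and $\psi_{D_B}=1$.
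\end{proposition}
\begin{proof}
As $\zero\notin\PP$, we can fix $U$ satisfying \eqref{U} and $\min_Uh\ge\log C_0$. Let $E_\lambda=x(G_t+U)$ in the positive orthant. For $q\in G_t+U$ and $\bb\in B\setminus\{\zero\}$,
\[
\langle\bb,q\rangle\ge\log2,\qquad h(q)\ge t+\log C_0,\qquad \ell(q)\le\rho t+\max_U\ell .
\]
The first inequality gives $\psi_{D_B}=1$. The second gives $|\lambda P|\le1$, by \eqref{log}. The third, with Lemma \ref{vol}, gives $|E_\lambda|\gtrsim e^{-\rho t}|G_t+U|\gtrsim w(\lambda)$.
\end{proof}

\section{Proof of Main Theorems \ref{T1} and \ref{T2}}\label{S7}

\subsection{The Balanced Case}
If $\tau<\dfor$, then $\tau\rho_+<1$, and we fix $\theta>\rho_+\ge\rho_-$ with $\theta\tau<1$. By Proposition \ref{upper}, $J_\theta(\lambda)\lesssim w(\lambda)$ for all $\lambda>0$.

\begin{proof}[Proof of (A) of Main Theorem \ref{T1}]
By Propositions \ref{lower} and \ref{red},
\[
w(\lambda)\lesssim|E_\lambda|\le V(\lambda)\lesssim J_\theta(\lambda)\lesssim w(\lambda).\qedhere
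\]
\end{proof}

\begin{proof}[Proof of \eqref{up}]
For $\tau<\dfor$, the limit exists and obeys \eqref{up} by Proposition \ref{red}(2). For $\tau=1$, that proposition allows any $\theta$. If $\dfor>0$, we take $\theta>\rho_+$ and conclude as before. If $\dfor=0$, we take any $\theta>\rho_-$. Proposition \ref{upper} then gives the bound for $\lambda\le1$, and in particular $J_\theta(1)<\infty$. Since $\zero\in\PP$, we have $h\le0$ on $K$. Thus $J_\theta(\lambda)=\lambda^{-\theta}J_\theta(1)$ for $\lambda\ge1$, with $\theta$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of \eqref{low}]
Here $1\le\tau<\dfor$, so $\theta<1$. Take $\Psi=\psi_{D_B}$ and drop it from the notation, and let $g(s)=(2\pi)^{-1/2}e^{-s^2/2}$. For $R$ so large that $\Psi_R=1$ on $E_\lambda$, Fubini's theorem gives
\[
w(\lambda)\lesssim\int e^{-(\lambda P(x))^2/2}\,\Psi_R(x)\,dx=\int_\R I_R(\lambda s)g(s)\,ds .
\]
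As $\Psi$ is real, $|I_R(\lambda s)|=|I_R(\lambda|s|)|$. Proposition \ref{red} and the definition of $J_\theta$ give
\[
|I_R(\lambda s)|\lesssim J_\theta(\lambda|s|)\le\max\{1,|s|^{-\theta}\}J_\theta(\lambda)\lesssim\max\{1,|s|^{-\theta}\}\,w(\lambda).
\]
The factor $\max\{1,|s|^{-\theta}\}$ is integrable against $g$. Letting $R\to\infty$, we obtain
\[
1\lesssim\int_\R\frac{|I(\lambda|s|)|}{w(\lambda)}\,g(s)\,ds,
\]
and the integrand has an integrable majorant independent of $\lambda$. Suppose that $I(\lambda)=o(w(\lambda))$ as $\lambda\to\infty$, or as $\lambda\to0+$. In that limit $w(\lambda|s|)/w(\lambda)\to|s|^{-\rho_\pm}$, so the integrand tends to $0$ for every $s\ne0$. This contradicts the dominated convergence theorem.
\end{proof}

\subsection{The Unbalanced Case}
Now \eqref{bal} fails, so there is $q^*\in K$ with
\[
|q^*|=3,\qquad h(q^*)\ge0,\qquad\ell(q^*)\le0 .
\]
We work in the positive orthant. Let $U$ be as in \eqref{U}, with center $p_0$. On the tube $\mathcal T=U+\R_+q^*\subset K$ we have $\ell\le\max_U\ell$ and $h\ge\min_Uh$.

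\begin{proof}[Proof of (B) of Main Theorem \ref{T1}]
The tube has infinite measure and $e^{-\ell}\gtrsim1$ on it, so $x(\mathcal T)\subset D_B$ has infinite measure. By \eqref{log}, $|\lambda P|\le1$ on $x(\mathcal T)$ whenever $\lambda\le C_0^{-1}\exp(\min_Uh)$. If $\zero\notin\PP$, then \eqref{U2} makes this threshold as large as we please. Finally, suppose that $D_B$ contains a neighborhood of the origin and $P(\zero)=0$. Then $\one\in K$ and $h(\one)\ge1$, so $\langle y,\one\rangle\ge1$ on $\PP$, and $\zero\notin\PP$.
\end{proof}

\begin{proof}[Proof of (B) of Main Theorem \ref{T2}]
Fix a smooth $\chi\ge0$, not identically zero, supported in the open unit ball. With $p_n=p_0+nq^*$, define
\[
\Psi(x(q))=\sum_{n\ge3}n^{-1/2}\chi\big((\log n)(q-p_n)\big)
\]
on the positive orthant, and $\Psi=0$ elsewhere. The terms are supported in the disjoint balls $|q-p_n|\le1/\log n$, which lie in $\mathcal T$. Since $n^{-1/2}(\log n)^j$ is bounded for each $j$, we have $\Psi\in\mathcal A(D_B)$. Some coordinate of $q^*$ is negative, so the supports tend to infinity in $x$, and $\Psi\in C^\infty(\R^d)$. Also
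\[
\int\Psi\,dx\gtrsim\sum_{n\ge3}n^{-1/2}(\log n)^{-d}=\infty .
\]
All the numbers $\langle\m,q^*\rangle$ are nonnegative. Hence, as $n\to\infty$,
\[
P(x(p_n+u))=\sum_{\m\in\Lambda}c_\m e^{-\langle\m,p_0+u\rangle}e^{-n\langle\m,q^*\rangle}
\longrightarrow L:=\sum_{\langle\m,q^*\rangle=0}c_\m e^{-\langle\m,p_0\rangle},
\]
uniformly for $|u|\le1/\log n$. Given $\lambda\in\R$, we therefore have $\cos(\lambda(P-L))\ge1/2$ on all but finitely many of the balls. It follows that
\[
\operatorname{Re}\big(e^{-i\lambda L}I_R(\lambda,\Psi)\big)\ge\frac12\int\Psi_R\,dx-C_\lambda
\]
with $C_\lambda$ independent of $R$. The right side tends to infinity by Fatou's lemma.
\end{proof}

\subsection{Proof of Corollary \ref{C}}
By Tonelli's theorem,
\[
\int_{D_B}|P|^{-\rho}dx=\rho\int_0^\infty\lambda^{\rho-1}V(\lambda)\,d\lambda .
\]
In case (A) we have $V\approx w$, so this converges exactly when $\rho_-<\rho<\rho_+$. In case (B), $V$ is infinite on an interval.\qed

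\end{document}
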